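\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\cen}{cen}
\DeclareMathOperator{\im}{im}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\numberwithin{equation}{section}
\title{Almost-linear sampling of Dirichlet flows\\and of linear extensions of subdivided posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Dirichlet measure on a polytope has density proportional to a product of powers of the constraint slacks. We prove that, when the exponents are at least a positive constant, such a measure can be sampled to high accuracy by computing polylogarithmically many weighted analytic centers and orthogonal projections. This holds for every polytope, with no rounding and no warm start. Combined with the almost-linear minimum-cost flow algorithm, it gives $m^{1+o(1)}$-time samplers for Dirichlet flows and potentials on arbitrary graphs with $m$ edges. In particular, an almost uniform linear extension of a poset obtained by subdividing every edge of a two-terminal acyclic graph can be generated in almost-linear time, whatever its height and width. For arbitrary sparse posets, we obtain in almost-linear time an extension whose positions are within $o(n)$ of those of a uniform extension, in root mean square. The proof writes the measure as a mixture of truncated Gaussians. Each Gaussian mean is replaced by the solution of a nonlinear centering problem, which agrees with it at equilibrium and makes the chain contract from every starting point.
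\end{abstract}

\section{Introduction}

One linear extension of an acyclic directed graph with $n$ vertices and $m$ edges can be found in linear time. Known methods for finding a random one are much slower. The adjacent-swap samplers of Bubley and Dyer \cite{BD99} and Wilson \cite{Wil04} take $O(n^3\log n)$ operations. Wang recently reduced this to $O(n^2\log n)$ by determining the mixing order of the random-to-random shuffle \cite{Wan26}. For a sparse graph this is still quadratic in the size of the input.

The same gap appears for polytopes. Minimum-cost flow, even with convex edge costs, can be solved in $m^{1+o(1)}$ time \cite{CKL22}. Samplers for polytopes, however, first build a warm start by cooling, and the number of cooling stages is a power of the dimension \cite{KV24,GSTY26}. We remove this power for a class of measures that is defined on every polytope, by reducing sampling to optimization.

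Let $K=\{x\in\R_{>0}^m:Ax=b\}$ be nonempty and bounded, and put $E=\ker A$. The relative interior of any polytope has this form in the coordinates given by its slacks. For $a\in\R_{\ge0}^m$ and $c\in\R^m$, the \emph{Dirichlet measure} $\pi_{a,c}$ is the probability measure on $K$ with density proportional to
\begin{equation}\label{eq:dirichlet}
 e^{-c\cdot x}\prod_{i=1}^m x_i^{a_i}.
\end{equation}
For $w\in\R_{>0}^m$, the \emph{weighted center} $\cen(w,c)$ is the maximizer of $\sum_iw_i\log x_i-c\cdot x$ over $K$.

Our algorithm has access to $K$ through two kinds of calls. A \emph{center call} of accuracy $\gamma$ returns $\cen(w,c)$ with relative error at most $\gamma$ in each coordinate. A \emph{projection call} takes a vector $g$ and a positive diagonal matrix $S$, and returns the orthogonal projection of $g$ onto $SE$ with Euclidean error at most $\gamma|g|$. We call a random vector $\widehat X\in\R_{>0}^m$ an \emph{$\varepsilon$-sample} of a law $\mu$ if it can be coupled with $X\sim\mu$ so that
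\[
 \Pr\Bigl(\max_i|\widehat X_i/X_i-1|>\varepsilon\Bigr)\le\varepsilon .
\]
Relative entropy is denoted by $D(\cdot\Vert\cdot)$.

\begin{theorem}\label{thm:main}
Let $R\ge1$ and $0<\varepsilon\le1/2$, and put $\Lambda=\log\bigl(2R(m+\|a\|_1)/\varepsilon\bigr)$. There is a randomized algorithm that makes $O(R\Lambda^4)$ center and projection calls of accuracy $e^{-O(\Lambda)}$, performs $O(m)$ further operations per call in expectation, and has the following properties.
\begin{enumerate}
\item[\textup{(i)}] If $a_i\ge1/R$ for every $i$, its output is an $\varepsilon$-sample of $\pi_{a,c}$.
\item[\textup{(ii)}] For every $a\ge0$, its output is an $\varepsilon$-sample of a law $\mu$ with $D(\mu\Vert\pi_{a,c})\le m/R$.
\end{enumerate}
The implied constants are absolute. In particular, the number of calls does not depend on $A$, $b$, or $c$.
\end{theorem}

We count operations on a real RAM with elementary functions and unit-cost uniform, Gaussian, and gamma variates.

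Let $N$ be the edge--vertex incidence matrix of a directed multigraph with $m$ edges. We call $K$ a \emph{graph polytope} if $E=\ker N^{\mathsf T}$ or $E=\im N$. In the first case $K$ consists of the positive flows with given demands. This includes transportation polytopes and the polytope of doubly stochastic matrices. In the second case $K$ consists of the slack vectors of a system of difference constraints. This includes order polytopes.

\begin{theorem}\label{thm:graph}
Let $K$ be a graph polytope, given by its graph and a point $x^0\in K$. Suppose that $R$, $1/\varepsilon$, the numbers $a_i$, $|c_i|$, $1/x^0_i$, and the coordinates of all points of $K$ are at most $m^{O(1)}$. Then the conclusions of Theorem~\ref{thm:main} can be achieved in expected time $R\,m^{1+o(1)}$.
\end{theorem}

For example, an $n\times n$ doubly stochastic matrix with density proportional to $\prod x_{ij}^{\alpha}$, for fixed $\alpha>0$, can be sampled in time $n^{2+o(1)}$.

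Now let a poset $P$ be presented by an acyclic directed graph with one source and one sink. Any presentation can be brought to this form by adjoining a least and a greatest element. Call a vertex \emph{subdividing} if its indegree and outdegree are both one. Call an edge \emph{bare} if neither endpoint is subdividing.

\begin{corollary}\label{cor:poset}
Suppose that the graph has $m$ edges, of which $k$ are bare, and let $\varepsilon\ge m^{-O(1)}$. A linear extension of $P$ within total variation distance $\varepsilon$ of uniform can be generated in expected time $(1+k/\varepsilon)\,m^{1+o(1)}$. In particular, the time is $m^{1+o(1)}$ if the graph is obtained from an arbitrary acyclic graph with one source and one sink by subdividing every edge at least once.
\end{corollary}

For these subdivided posets $m=O(n)$, so the running time falls from $n^2\log n$ to $n^{1+o(1)}$. This is optimal up to the subpolynomial factor. Without any assumption on the edges, we obtain a weaker kind of approximation. Write $\sigma(v)$ for the position of $v$ in the extension $\sigma$.

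\begin{corollary}\label{cor:positions}
For every such graph with $n$ vertices and $m$ edges, and every $1\le R\le m^{O(1)}$, one can generate in expected time $R\,m^{1+o(1)}$ a linear extension $\widehat\sigma$ that has a coupling with a uniform extension $\sigma$ satisfying
\begin{equation}\label{eq:positions}
 \E\,\frac1n\sum_{v\in P}\Bigl(\frac{\widehat\sigma(v)-\sigma(v)}n\Bigr)^2
 =O\Bigl(\frac m{nR}+\frac1n\Bigr).
\end{equation}
\end{corollary}

We do not obtain an almost-linear sampler in total variation for all posets. The positive exponents supply the strong convexity used in Section~\ref{sec:transport}, and a bare edge has exponent zero.

The main step is a sampler for $\pi_{a,c}$ that works for every $c$ once the exponents are logarithmically large. We introduce noisy reciprocals $\lambda_i\approx1/x_i$, with the noise chosen so that the conditional law of $x$ is a truncated Gaussian. At equilibrium the truncation is negligible, and a Gibbs update is a least-squares computation. Away from equilibrium, the Gaussian mean may lie outside $K$. We replace it by a weighted center whose weights depend slightly on the center itself. The dependence is designed so that the two points are exactly equal for typical $\lambda$. The update is then a perturbed proximal step for the logarithmic barrier, and a three-point identity shows that it contracts. The random part of the update is controlled because rescaling one coordinate, by any factor, changes an orthogonal projection by a bounded amount in Frobenius norm.

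Smaller exponents are reduced to large ones by a second Gibbs sampler, with gamma auxiliary variables. This chain is not new. It is the log-Laplace proximal sampler of Gopi, Lee, Liu, Shen, and Tian \cite{GLLST23}, specialized to the logarithmic barrier by Gu, Shi, Tian, and Yang \cite{GSTY26}. The latter paper is the closest to ours. It samples the uniform measure in $\widetilde O(m)$ iterations. Its implementation of the conditional draw is valid for all auxiliary vectors when the exponents are at least about the square root of the dimension. For logarithmic exponents it is valid on average, and cooling supplies the required warm start. Theorem~\ref{thm:large} below is valid for all auxiliary vectors at logarithmic exponents, which allows us to omit cooling.

Several ingredients come from earlier work. Gaussian mixtures are a classical device for data augmentation \cite{AM74}, as is the generation of a Gaussian vector by perturbed least squares \cite{PY10}. The three-point identity is that of Chen and Teboulle \cite{CT93}. Our bound for the gamma chain follows the Bregman transport analysis of mirror Langevin dynamics by Ahn and Chewi \cite{AC21} and the analysis of the Euclidean proximal sampler in \cite{CCSW22}. A subpolynomial number of gradient queries is known to suffice for potentials whose Hessian lies between $I$ and $2I$ \cite{Ope26}. The Hessians of the potentials considered here are unbounded.

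Section~\ref{sec:centers} collects estimates for centers and projections. Section~\ref{sec:large} treats large exponents, and Section~\ref{sec:transport} proves Theorem~\ref{thm:main}. Section~\ref{sec:graphs} gives the applications to graphs and posets.

\section{Weighted centers and projections}\label{sec:centers}

Products, quotients, and functions of vectors are taken coordinatewise, and a sum without an index runs over the $m$ coordinates. For $\beta\in\R_{>0}^m$ put $\|v\|_\beta^2=\sum\beta v^2$. The letter $C$ denotes absolute constants. For $v>0$ define
\[
 h(v)=v-1-\log v,\qquad \langle v\rangle=\min\{1,|\log v|\}.
\]
Elementary calculus gives $h(v)\ge\frac14\min\{(v-1)^2,|v-1|\}$, and $h(e^z)\ge z^2/3$ for $|z|\le1$. Hence
\begin{equation}\label{eq:elementary}
 \langle v\rangle^2\le3h(v),\qquad
 \theta|v-1|\le4h(v)+\theta^2\quad(0\le\theta\le1).
\end{equation}
The point $y=\cen(w,c)$ is characterized by
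\begin{equation}\label{eq:kkt}
 y\in K,\qquad w/y-c\in E^\perp .
\end{equation}

\begin{lemma}\label{lem:weights}
If $w,w'\ge\beta$, then
\[
 \|\log\cen(w,c)-\log\cen(w',c)\|_\beta\le\|(w-w')/\beta\|_\beta .
\]
\end{lemma}

\begin{proof}
Move the weights along the segment from $w$ to $w'$. The center is differentiable by the implicit function theorem. Differentiate \eqref{eq:kkt}, pair the result with $\dot y\in E$, and put $v=\dot y/y$. This gives $\sum wv^2=\sum\dot wv$ at each point of the segment. By Cauchy--Schwarz,
\[
 \sum\beta v^2\le\sum wv^2\le\sum\dot w^2/w\le\sum\dot w^2/\beta .
\]
Integration along the segment proves the claim.
\end{proof}

\begin{lemma}\label{lem:start}
Let $a\ge0$, $X\sim\pi_{a,c}$, and $Z=X/\cen(a+1,c)$. Then
\begin{equation}\label{eq:start}
 \Pr\bigl(\min_iZ_i<\theta\bigr)\le2m\theta\quad(0<\theta<1),
 \qquad
 \E\sum(a+1)h(Z)\le m(3+\log2m).
\end{equation}
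\end{lemma}

\begin{proof}
By \eqref{eq:kkt}, the density of $Z$ is proportional to $e^{-W}$, where $W(z)=\sum[ah(z)+z-1]$. It is supported on a convex set of dimension at most $m$ that contains the all-ones vector $\mathbf1$. The function $W$ is convex, vanishes at $\mathbf1$, and is at least $-m$. The map $z\mapsto(1-\theta)z+\theta\mathbf1$ sends the support into its intersection with $\{\min z\ge\theta\}$. Changing variables and using convexity, we get
\[
 \Pr\bigl(\min_i Z_i\ge\theta\bigr)\ge(1-\theta)^m\,\E e^{\theta W(Z)}\ge1-2m\theta .
\]
This is the first assertion. It implies $\E\max_i\log(1/Z_i)\le1+\log2m$. Taking $\theta=1/2$ and applying Jensen's inequality gives $\E W(Z)\le2m$. The second assertion follows because $\sum(a+1)h(z)=W(z)-\sum\log z$.
\end{proof}

\begin{lemma}\label{lem:projection}
Let $F$ be a subspace of $\R^m$ and let $q\in\R_{>0}^m$. The orthogonal projections $\Pi'$ onto $F$ and $\Pi$ onto $qF$ satisfy $\|\Pi-\Pi'\|_{\mathrm F}^2\le C\sum h(q)$.
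\end{lemma}

\begin{proof}
The subspaces have equal dimension, so $\|\Pi-\Pi'\|_{\mathrm F}^2=2\|(I-\Pi)\Pi'\|_{\mathrm F}^2$. Regarding $q$ as a diagonal matrix, we have $(I-\Pi)q\Pi'=0$, and therefore
\[
 (I-\Pi)\Pi'=(I-\Pi)(I-q)\Pi'.
\]
The squared Frobenius norm of this matrix is at most $\sum(q-1)^2$. It is also at most $\#\{i:q_i\ne1\}$, since this number bounds the rank and the operator norm is at most one.

Now rescale in two stages. First rescale the coordinates with $|\log q_i|\le1$ and use the first bound. Then rescale the others and use the second. The triangle inequality gives $\|\Pi-\Pi'\|_{\mathrm F}^2\le C\sum\langle q\rangle^2$, and \eqref{eq:elementary} completes the proof.
\end{proof}

\section{A contracting Gaussian update for large exponents}\label{sec:large}

Fix a sufficiently small absolute constant $\eta\le10^{-3}$. Constants denoted by $C$ do not depend on $\eta$, while those denoted by $C_\eta$ may. In this section write
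\[
 \pi=\pi_{a,c},\qquad \beta=a+1,\qquad B=\sum\beta,\qquad \beta_*=\min_i\beta_i ,
\]
and assume $\beta_*\ge\eta^{-2}$.

\subsection{The mixture and the update}

Let $T_1,\ldots,T_m$ be independent, where $T_i$ has density proportional to
\begin{equation}\label{eq:T}
 \exp\bigl(\beta_i[h(t)-(t-1)^2]\bigr),\qquad |t-1|\le\eta .
\end{equation}
The expression in brackets lies between $-\frac23(t-1)^2$ and $-\frac13(t-1)^2$. Thus $T_i$ can be generated by rejection from a Gaussian in constant expected time, and
\begin{equation}\label{eq:Ttail}
 \Pr(|T_i-1|\ge\eta/4)\le Ce^{-\beta_*\eta^2/48}.
\end{equation}
Take $X\sim\pi$ independent of $T$, and let $\rho$ be the law of $\lambda=T/X$.

In the joint density of $(X,\lambda)$, the factor $x_i^{a_i}$ and the Jacobian $x_i$ cancel against the factor $x_i^{-\beta_i}$ coming from \eqref{eq:T}. Let $\cN_\lambda$ be the Gaussian law on $\{Ax=b\}$ with density proportional to
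\[
 \exp\Bigl(-c\cdot x+\sum\beta\,[\lambda x-(\lambda x-1)^2]\Bigr).
\]
Then the law of $X$ given $\lambda$ is $\cN_\lambda$ conditioned on the box $\{\|\lambda x-1\|_\infty\le\eta\}$. The mean $y^0$ of $\cN_\lambda$ satisfies
\begin{equation}\label{eq:mean}
 \beta\lambda(3-2\lambda y^0)-c\in E^\perp .
\end{equation}
Let $\Pi_\lambda$ be the orthogonal projection onto $\sqrt\beta\,\lambda E$, and let $g$ be a standard Gaussian vector in $\R^m$. A draw from $\cN_\lambda$ is given by
\begin{equation}\label{eq:zeta}
 y^0+\zeta/\lambda,\qquad \zeta=(2\beta)^{-1/2}\,\Pi_\lambda g .
\end{equation}

We now define a substitute for $y^0$ that always lies in $K$. Put
\[
 \kappa(s)=2-2\min\{(s-1)^2,\eta^2\}.
\]
This function takes values in $[2-2\eta^2,2]$ and is $5\eta$-Lipschitz as a function of $\log s$. By Lemma~\ref{lem:weights}, the map
\begin{equation}\label{eq:fixedmap}
 y\longmapsto\cen\bigl(\beta\kappa(\lambda y),\,c+\beta\lambda\bigr)
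\end{equation}
contracts the complete metric $\|\log y-\log y'\|_\beta$ on $\R_{>0}^m$ by the factor $5\eta$. Let $y(\lambda)$ be its fixed point. It is the unique point of $K$ with
\begin{equation}\label{eq:y}
 \beta\kappa(\lambda y)/y-\beta\lambda-c\in E^\perp .
\end{equation}
For $|s-1|\le\eta$ we have $\kappa(s)/s-1=3-2s$. Comparing \eqref{eq:mean} and \eqref{eq:y} therefore gives
\begin{equation}\label{eq:agree}
 \|\lambda y^0-1\|_\infty\le\eta\quad\Longrightarrow\quad y(\lambda)=y^0 .
\end{equation}

Write $[z]$ for the point of $[-\eta,\eta]$ nearest to $z$. One \emph{update} from $\lambda\in\R_{>0}^m$ draws fresh $g$ and $T$, computes $y=y(\lambda)$ and $\zeta$, and sets
\begin{equation}\label{eq:update}
 x=y\Bigl(1+\frac{[\zeta]}{1+[\lambda y-1]}\Bigr),\qquad \lambda^+=T/x .
\end{equation}
The vector $x$ is positive, though it need not satisfy $Ax=b$. Call $\lambda$ \emph{regular} if $\|\lambda y(\lambda)-1\|_\infty\le\eta$.

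\begin{lemma}\label{lem:stationary}
Let $\lambda\sim\rho$, and put $\delta_0=C_\eta\,me^{-\beta_*\eta^2/48}$. Then $\lambda$ is regular with probability at least $1-\delta_0$. The laws of $x$ and $\lambda^+$ are within total variation distance $\delta_0$ of $\pi$ and $\rho$, respectively.
\end{lemma}

\begin{proof}
Let $p(\lambda)=\Pr(\|\lambda X-1\|_\infty\ge\eta/4\mid\lambda)$. By \eqref{eq:Ttail} and Markov's inequality, $p(\lambda)\le\eta^2/32$ except with probability $\delta_0/2$. Fix such a $\lambda$.

Under $\cN_\lambda$, the vector $t=\lambda x$ is Gaussian with mean $s^0=\lambda y^0$. Its covariance matrix $\Sigma$ has entries of absolute value at most one. Let $\chi(t)$ be the continuous function of $\|t-1\|_\infty$ that equals one up to $\eta/4$, equals zero from $\eta/2$ on, and is linear in between. Gaussian integration by parts gives
\[
 \E\bigl[\chi(t)(t_i-s^0_i)\bigr]=\E\,\partial_{\Sigma e_i}\chi(t).
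\]
The directional derivative is bounded by $4/\eta$ and vanishes unless $\eta/4\le\|t-1\|_\infty\le\eta/2$. Both integrands vanish outside the box, so the identity also holds for the conditioned Gaussian. For that law $\E\chi\ge1-p(\lambda)$, and hence
\[
 |s_i^0-1|\le\frac\eta2+\frac{4p(\lambda)}{\eta(1-p(\lambda))}\le\frac{3\eta}4 .
\]
By \eqref{eq:agree}, $y(\lambda)=y^0$ and $\lambda$ is regular.

Each $\zeta_i$ has variance at most $1/(2\beta_*)$. Thus $\|\zeta\|_\infty\le\eta/4$ except with probability $2me^{-\beta_*\eta^2/16}$. On this event, the vector $x$ in \eqref{eq:update} equals the Gaussian draw \eqref{eq:zeta} and lies in the box. Its law is therefore within $4me^{-\beta_*\eta^2/16}$ of the law of $X$ given $\lambda$. Averaging over $\lambda$ proves the assertion for $x$, and the assertion for $T/x$ follows.
\end{proof}

An \emph{implemented update} uses calls of accuracy $\gamma$. It iterates \eqref{eq:fixedmap}, starting from $\cen(2\beta,c+\beta\lambda)$. By Lemma~\ref{lem:weights}, this starting point is within distance $\sqrt B$ of $y(\lambda)$. After $O(\log(1/\gamma))$ center calls and one projection call we have vectors $\widehat y,\widehat\zeta$ with
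\begin{equation}\label{eq:errors}
 \|\log\widehat y-\log y\|_\beta\le C\gamma\sqrt B,\qquad
 \|\widehat\zeta-\zeta\|_\beta\le\gamma|g| .
\end{equation}
They replace $y$ and $\zeta$ in \eqref{eq:update}. We always choose $\gamma$ so that the first bound is at most $\eta$.

\subsection{Contraction from an arbitrary state}

Define
\[
 \Phi(\lambda,\lambda')=\sum\beta\,h(\lambda/\lambda').
\]
In the next lemma, only one of the two states has to be regular.

\begin{lemma}\label{lem:contract}
Let $\lambda\in\R_{>0}^m$ be arbitrary and let $\lambda'$ be regular. Apply an implemented update to $\lambda$ and an exact update to $\lambda'$, with the same $g$ and $T$. Then
\begin{equation}\label{eq:contract}
 \E\,\Phi(\lambda^+,\lambda'^+)\le\tfrac34\,\Phi(\lambda,\lambda')+C\gamma^2B .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=y(\lambda)$ and $y'=y(\lambda')$, and put
\[
 s=\lambda y,\qquad s'=\lambda'y',\qquad q=\lambda/\lambda',\qquad r=y'/y,\qquad u=s/s'=q/r .
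\]
Subtract the two instances of \eqref{eq:y} and pair the difference with $y'-y=y'(1-1/r)\in E$. This gives
\[
 \sum\beta\,(1-1/r)\bigl[\kappa(s)(r-1)+\kappa(s)-\kappa(s')-s'(q-1)\bigr]=0 .
\]
Substitute the identities
\[
 (1-1/r)(r-1)=h(r)+h(1/r),\qquad
 (1-1/r)(q-1)=h(q)+h(1/r)-h(u)
\]
to obtain
\begin{multline}\label{eq:threepoint}
 \sum\beta\bigl[\kappa(s)h(r)+(\kappa(s)-s')h(1/r)+s'h(u)\bigr]\\
 =\sum\beta\bigl[s'h(q)+(\kappa(s')-\kappa(s))(1-1/r)\bigr].
\end{multline}
We have $|\kappa(s')-\kappa(s)|\le5\eta\langle u\rangle$. By \eqref{eq:elementary}, the last product is at most $20\eta\,h(1/r)+15\eta\,h(u)$. Since $|s'-1|\le\eta$ and $\kappa\ge2-2\eta^2$, the left side absorbs these two terms, leaving
\begin{equation}\label{eq:drift}
 \sum\beta\bigl[h(r)+\tfrac13h(u)\bigr]\le\tfrac35\,\Phi(\lambda,\lambda').
\end{equation}

It remains to include the noise. The common factor $T$ cancels, so $\lambda^+/\lambda'^+=re^\xi$, where $\xi$ collects the two factors in parentheses in \eqref{eq:update} and the error in $\widehat y$. Clipping ensures that $|\xi_i|\le5\eta$. The logarithm of the factor in parentheses is $C$-Lipschitz in $\zeta$ and $C\eta$-Lipschitz in the clipped value $[s-1]$. Moreover $|[s-1]-[s'-1]|\le2\langle u\rangle$. Together with \eqref{eq:elementary} and \eqref{eq:errors}, this yields
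\[
 \E\|\xi\|_\beta^2\le C\,\E\|\zeta-\zeta'\|_\beta^2+C\eta^2\sum\beta h(u)+C\gamma^2B .
\]
By Lemma~\ref{lem:projection} and the assumption $\beta_*\ge\eta^{-2}$,
\[
 \E\|\zeta-\zeta'\|_\beta^2=\tfrac12\|\Pi_\lambda-\Pi_{\lambda'}\|_{\mathrm F}^2
 \le C\sum h(q)\le C\eta^2\,\Phi(\lambda,\lambda').
\]
Finally, \eqref{eq:elementary} with $\theta=80|\xi|$ gives, in each coordinate,
\[
 h(re^\xi)=h(r)+(r-1)(e^\xi-1)+h(e^\xi)\le\tfrac{11}{10}h(r)+C\xi^2 .
\]
Combining these estimates with \eqref{eq:drift}, we find
\[
 \E\,\Phi(\lambda^+,\lambda'^+)\le\bigl(\tfrac{33}{50}+C\eta^2\bigr)\Phi(\lambda,\lambda')+C\gamma^2B .
\]
This proves \eqref{eq:contract} when $\eta$ is small enough.
\end{proof}

\begin{theorem}\label{thm:large}
There is an absolute constant $C_1$ with the following property. Let $0<\delta\le1/2$ and $L=\log(2B/\delta)$. If $a_i\ge C_1L$ for all $i$, then for every $c$ one can generate a $\delta$-sample of $\pi_{a,c}$ with $O(L)$ updates. These use $O(L^2)$ calls of accuracy $e^{-O(L)}$.
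\end{theorem}

\begin{proof}
Start the implemented chain at the reciprocal $\lambda_0$ of a computed approximation to $\cen(\beta,c)$. For the analysis, start an exact chain at $\lambda_0'=T/X\sim\rho$, and couple the updates as in Lemma~\ref{lem:contract}. Each coordinate of $\lambda_0/\lambda'_0$ is within a factor two of the corresponding coordinate of $Z$ in Lemma~\ref{lem:start}. Hence $\E\,\Phi(\lambda_0,\lambda'_0)\le CB^2$.

By Lemma~\ref{lem:stationary} and induction, the law of $\lambda'_j$ is within $j\delta_0$ of $\rho$. Let $G_k$ be the event that $\lambda'_0,\ldots,\lambda'_{k-1}$ are all regular. Then $\Pr(G_k^c)\le k^2\delta_0$. The event $G_{j+1}\subset G_j$ is determined before the update from time $j$ is made. We can therefore iterate Lemma~\ref{lem:contract} to get
\[
 \E\bigl[\Phi(\lambda_k,\lambda'_k)\mathbf1_{G_k}\bigr]\le C(3/4)^kB^2+C\gamma^2B .
\]
Choose $k=O(L)$ and $\gamma=e^{-O(L)}$ so that the right side is at most $\delta^3/64$. If $C_1$ is large enough, then also $k^2\delta_0\le\delta/4$.

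Output the vector $x$ computed in the last implemented update. Its counterpart $x'$ in the exact chain has law within $k\delta_0$ of $\pi$, and $x'/x=\lambda_k/\lambda'_k$. By Markov's inequality, $\Phi(\lambda_k,\lambda'_k)\le\delta^2/16$ with probability at least $1-\delta/2$. On this event $|x'_i/x_i-1|\le\delta/2$, and hence $|x_i/x'_i-1|\le\delta$, for all $i$. Coupling $x'$ with an exact draw from $\pi$ completes the proof.
\end{proof}

\section{Convex transport and small exponents}\label{sec:transport}

Now let $a\ge0$ be arbitrary, and put $\pi=\pi_{a,c}$ and $\alpha=\min_ia_i$. Fix $\tau\ge1$. For $x\in\R_{>0}^m$, let $Q_x$ be the law of a vector $\ell$ of independent gamma variables with shape $\tau$ and rates $x_i$. If $X\sim\pi$ and $\ell\sim Q_X$, then the law of $X$ given $\ell$ is
\[
 \pi^\ell=\pi_{a+\tau,\,c+\ell}.
\]
Let $M$ be the Gibbs kernel that draws $\ell\sim Q_x$ and then draws from $\pi^\ell$. It preserves $\pi$. A direct computation gives
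\begin{equation}\label{eq:gammaKL}
 D(Q_x\Vert Q_y)=\tau\sum h(y/x).
\end{equation}
We measure progress by the transport cost
\[
 \cW(\nu,\mu)=\inf\ \E\sum h(Y/X),
\]
where the infimum is over couplings of $Y\sim\nu$ and $X\sim\mu$. The following lemma is a case of a known transport inequality for convex potentials \cite{BL00,Cor17}. We include the short proof.

\begin{lemma}\label{lem:transport}
For every $\ell$ and every law $\nu$ on $K$, we have $(\alpha+\tau)\,\cW(\nu,\pi^\ell)\le D(\nu\Vert\pi^\ell)$.
\end{lemma}

\begin{proof}
Assume that the right side is finite. Write $e^{-V}$ for the density of $\pi^\ell$, and $H(\nu)=\int\nu\log\nu$. Since $K$ is bounded, both $V$ and $H$ are bounded below. Thus $H(\nu)$ and $\int V\,d\nu$ are finite.

Let $X\sim\pi^\ell$, and let $Y\sim\nu$ be its image under the Brenier map \cite{Bre91}. Let $\nu_\theta$ be the law of $X_\theta=X+\theta(Y-X)$. By McCann's theorem, $H(\nu_\theta)$ is convex on $[0,1]$ \cite{McC97}. Therefore
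\[
 0\le D(\nu_\theta\Vert\pi^\ell)\le\theta\,[H(\nu)-H(\pi^\ell)]+\E[V(X_\theta)-V(X)] .
\]
Divide by $\theta$ and let $\theta\downarrow0$. Monotone convergence gives $H(\nu)-H(\pi^\ell)\ge-\E[\nabla V(X)\cdot(Y-X)]$. Consequently,
\[
 D(\nu\Vert\pi^\ell)\ge\E\bigl[V(Y)-V(X)-\nabla V(X)\cdot(Y-X)\bigr]=\E\sum(a+\tau)h(Y/X).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:step}
For every law $\mu$ on $K$,
\begin{equation}\label{eq:step}
 (\alpha+\tau)\,\cW(\pi,\mu M)+D(\mu M\Vert\pi)\le\tau\,\cW(\pi,\mu).
\end{equation}
\end{lemma}

\begin{proof}
Take a coupling of $Y\sim\pi$ and $X\sim\mu$ with finite cost. Given $(X,Y)$, draw $\ell\sim Q_X$. Let $\Gamma$ be the law of $(Y,\ell)$, and let $\Gamma_0(dy,d\ell)=\pi(dy)Q_y(d\ell)$. Conditioning on $Y$ and using convexity of relative entropy, we obtain from \eqref{eq:gammaKL}
\[
 D(\Gamma\Vert\Gamma_0)\le\E\,D(Q_X\Vert Q_Y)=\tau\,\E\sum h(Y/X).
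\]
Conditioning on $\ell$ instead, and writing $\nu^\ell$ for the conditional law of $Y$, gives
\[
 D(\Gamma\Vert\Gamma_0)=D(\mu Q\Vert\pi Q)+\E\,D(\nu^\ell\Vert\pi^\ell).
\]
The first term is at least $D(\mu M\Vert\pi)$ by data processing. By Lemma~\ref{lem:transport}, the second is at least $(\alpha+\tau)\,\E\,\cW(\nu^\ell,\pi^\ell)$. Optimal couplings can be chosen measurably in $\ell$ \cite[Corollary~5.22]{Vil09}. Their mixture couples $\E\nu^\ell=\pi$ with $\E\pi^\ell=\mu M$, so $\E\,\cW(\nu^\ell,\pi^\ell)\ge\cW(\pi,\mu M)$. Take the infimum over the initial coupling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\tau=C_2\Lambda$ for a large absolute constant $C_2$, and let $t=\lceil R\tau^2\rceil$. Start the Gibbs chain at $\cen(a+1,c)$, and let $\mu_j$ be its law after $j$ steps. Lemma~\ref{lem:start} gives $\cW(\pi,\mu_0)\le m\tau$.

The quantities $D(\mu_j\Vert\pi)$ are nonincreasing. Summing \eqref{eq:step} therefore yields
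\[
 D(\mu_t\Vert\pi)\le m\tau^2/t\le m/R .
\]
If $\alpha\ge1/R$, iterating \eqref{eq:step} yields instead
\[
 D(\mu_t\Vert\pi)\le m\tau^2\Bigl(1+\frac1{R\tau}\Bigr)^{-(t-1)}\le m\tau^2e^{-\tau/4}\le\varepsilon^2/2 .
\]
In this case Pinsker's inequality places $\mu_t$ within total variation distance $\varepsilon/2$ of $\pi$. For both parts of the theorem, it now suffices to produce an $(\varepsilon/2)$-sample of $\mu_t$.

Put $\delta=\varepsilon/(16t\sqrt{m\tau})$. Compute the initial center to accuracy $\delta$, and replace each draw from $\pi^\ell$ by a $\delta$-sample. The parameter $L$ of Theorem~\ref{thm:large} for the exponents $a+\tau$ is at most $C(\Lambda+\log\tau)$. Hence $\tau\ge C_1L$ when $C_2$ is large, and that theorem applies for every $\ell$.

If $\widehat x$ has relative error at most $\delta$ with respect to $x$, then \eqref{eq:gammaKL} and Pinsker's inequality bound the total variation distance between $Q_{\widehat x}$ and $Q_x$ by $\delta\sqrt{m\tau}$. The implemented and exact chains can thus be coupled so that all $t$ auxiliary vectors agree, except with probability $2t\delta\sqrt{m\tau}=\varepsilon/8$. The last call to Theorem~\ref{thm:large} then returns the required sample. The total number of calls is $O(t\Lambda^2)=O(R\Lambda^4)$.
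\end{proof}

\section{Graph polytopes and linear extensions}\label{sec:graphs}

\subsection{Implementation by flows}

We use two published algorithms. The first is the Laplacian solver of Spielman and Teng, which attains relative error $\gamma$ in the energy norm in expected time $m\log^{O(1)}m\,\log(1/\gamma)$ \cite{ST14}. The second is the convex flow algorithm of Chen, Kyng, Liu, Peng, Probst Gutenberg, and Sachdeva \cite[Section~10]{CKL22}. It applies to quasipolynomially bounded edge costs whose epigraphs have computable self-concordant barriers. We need the following case.

\begin{theorem}[\cite{CKL22}]\label{thm:flow}
Let $U=\exp(\log^{O(1)}m)$, and suppose that $1\le w_e\le U$, $|p_e|\le U$, and $\|d\|_\infty\le U$. Assume that some flow with $N^{\mathsf T}f=d$ lies in $[2/U,U/2]^m$. Then in time $m^{1+o(1)}$ one can find, with high probability, a flow $f\in[1/U,U]^m$ with $N^{\mathsf T}f=d$ that minimizes
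\begin{equation}\label{eq:flow}
 \sum_e(p_ef_e-w_e\log f_e)
\end{equation}
among such flows up to additive error $1/U$.
\end{theorem}

For the epigraph $\{(f,z)\}$ of one edge cost, a suitable barrier is
\[
 -\log(z-pf+w\log f)-\log f-\log(f-1/U)-\log(U-f).
\]

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
If $E=\im N$, the projection of $g$ onto $SE$ is $SN(N^{\mathsf T}S^2N)^+N^{\mathsf T}Sg$. Its Euclidean error equals the energy-norm error of the Laplacian solve. If $E=\ker N^{\mathsf T}$, then $SE$ is the orthogonal complement of $S^{-1}\im N$, and the same method applies.

Consider a center call $\cen(w,c')$. In all our calls $w\ge1$. If $E=\ker N^{\mathsf T}$, the center minimizes \eqref{eq:flow} over positive flows, with $p=c'$ and $d=N^{\mathsf T}x^0$. If $E=\im N$, put $f=w/\cen(w,c')$. Condition \eqref{eq:kkt} becomes
\[
 N^{\mathsf T}f=N^{\mathsf T}c',\qquad x^0-w/f\in\im N .
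\]
Thus $f$ minimizes \eqref{eq:flow} with $p=x^0$ and $d=N^{\mathsf T}c'$. In either case, the excess cost of a feasible flow $\widehat f$ over the minimizer $f$ is exactly $\sum w\,h(\widehat f/f)$. A small additive error in the cost therefore gives a small relative error in every coordinate of the center.

We must check that the data and the centers are quasipolynomially bounded. Pairing \eqref{eq:kkt} with $x^0-y$ shows that $y=\cen(w,c')$ satisfies $\sum wx^0/y=\sum w+c'\cdot(x^0-y)$. All our weights are $m^{O(1)}$, so
\begin{equation}\label{eq:range}
 \|1/y\|_\infty\le m^{O(1)}(1+\|c'\|_\infty).
\end{equation}
In the exact Gibbs chain, \eqref{eq:step} gives $\cW(\pi,\mu_j)\le m\tau$ at every step. Combine this with Markov's inequality, the first bound in \eqref{eq:start}, and \eqref{eq:range}. With probability at least $1-\varepsilon/8$, all states have coordinates at least $m^{-O(1)}$ and all auxiliary vectors $\ell$ have coordinates at most $m^{O(1)}$. The implemented chain stops and returns $x^0$ if this bound on $\ell$ fails.

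Within one use of Theorem~\ref{thm:large}, we have $\lambda^+\le2/y$. By \eqref{eq:range}, each update multiplies the bound on $\lambda$ by at most $m^{O(1)}$. There are $O(\log m)$ updates, so all data, centers, and reciprocals of centers are at most $\exp(O(\log^2m))$. Theorem~\ref{thm:flow} therefore applies with $U=\exp(O(\log^2m))$, and its interval constraints do not change the minimizer.

Repeating the flow algorithm and keeping the best flow reduces its failure probability to any required inverse polynomial. Run Theorem~\ref{thm:main} with $\varepsilon/2$ in place of $\varepsilon$ to absorb these failures and the stopping event. Each of the $O(R\log^4m)$ calls takes time $m^{1+o(1)}$.
\end{proof}

\subsection{From slacks to extensions}

Give the source height zero and the sink height one. Choose the remaining heights $t_v$ uniformly subject to $t_u<t_v$ for every edge $uv$. Sorting them gives a uniform linear extension, and their sorted values are the order statistics of $n-2$ independent uniform points \cite{Sta86}. In particular,
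\begin{equation}\label{eq:gaps}
 \Pr\bigl(|t_u-t_v|\le\theta\text{ for some }u\ne v\bigr)\le n^2\theta .
\end{equation}
The slack vectors $x_{uv}=t_v-t_u$ form a graph polytope with $E=\im N$, where $N$ belongs to the graph with the source and sink identified. Loops give constant coordinates and may be discarded. All slacks are at most one, and a topological ordering supplies $x^0\ge1/n$.

Given a $\delta$-sample $\widehat x$, let $\widehat t_v$ be the greatest $\widehat x$-length of a path from the source to $v$. These values are computed in linear time, and they always respect the order. On the good event of the coupling, $|\widehat t_v-t_v|\le\delta$ for every $v$.

\begin{proof}[Proof of Corollary~\ref{cor:poset}]
Suppress all subdividing vertices. For an edge $e$ of the resulting multigraph, let $a_e$ be the number of vertices suppressed on it. Integrating out their heights contributes the factor $x_e^{a_e}/a_e!$. Hence the remaining slacks have law $\pi_{a,0}$. Given these slacks, the suppressed heights on $e$ are $a_e$ sorted uniform points of the corresponding interval.

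The edges with $a_e=0$ are the $k$ bare edges. If $k>0$, put $\theta=\varepsilon/(4n^2)$ and change their exponents to $\alpha=\varepsilon/(4k\log(1/\theta))$. This multiplies the unnormalized density by $F=\prod_{e\text{ bare}}x_e^\alpha\le1$. By \eqref{eq:gaps}, the law changes in total variation by at most
\[
 1-\E F\le n^2\theta+k\alpha\log(1/\theta)=\varepsilon/2 .
\]

Apply Theorem~\ref{thm:graph} with accuracy $\delta=\varepsilon/(8n^2)$, taking $R=1/\alpha$ if $k>0$ and $R=1$ otherwise. Its bounds hold with the original edge count $m$, since the flow instances can be padded. Compute $\widehat t$ and insert the suppressed vertices, using the same uniform variables as for the exact heights. Except with probability $\varepsilon/2+\delta$, all $n$ computed heights are within $\delta$ of an exactly uniform height vector. By \eqref{eq:gaps}, the two vectors then have the same order, apart from a further event of probability at most $2n^2\delta$. The total error is less than $\varepsilon$.
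\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positions}]
Apply Theorem~\ref{thm:graph} to the unsuppressed graph with $a=c=0$ and $\varepsilon=n^{-2}$. Let $\widehat\sigma$ be the order of $\widehat t$. Except with probability $n^{-2}$, the vector $\widehat t$ is coordinatewise within $n^{-2}$ of a height vector $t'$ whose law has relative entropy at most $m/R$ with respect to the uniform law.

Applying the Gaussian quantile function to each nonterminal height sends the uniform law to a standard Gaussian conditioned on a convex cone. This measure satisfies Talagrand's inequality $W_2^2\le2D$ \cite{BL00}. The Gaussian distribution function is $1$-Lipschitz, so $t'$ can be coupled with a uniform height vector $t$ such that $\E|t'-t|^2\le2m/R$.

Let $\sigma$ be the order of $t$, and put $p=(\sigma-1)/(n-1)$ and $\widehat p=(\widehat\sigma-1)/(n-1)$. The variances of uniform order statistics give $\E|t-p|^2\le1/4$. Among all rearrangements of $p$, the vector $\widehat p$ is closest to $\widehat t$. Therefore
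\[
 |\widehat p-p|\le2|\widehat t-p|\le2\bigl(|\widehat t-t'|+|t'-t|+|t-p|\bigr).
\]
On the exceptional event use $|\widehat p-p|^2\le n$. It follows that $\E|\widehat p-p|^2=O(1+m/R)$, which gives \eqref{eq:positions}.
\end{proof}

\end{document}
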